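\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
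\newcommand{\Ah}{\widehat{\BA}^n}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\fSet}{\mathrm{fSet}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Universal factorisation algebras and twistor families]{Chiral homology of universal factorisation algebras on K3 surfaces and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convergent universal factorisation algebras are a form of vertex algebra which makes sense in every dimension. We prove that the chiral homology of such an algebra is the same on all projective K3 surfaces, on all abelian varieties of a given dimension $n\ge 2$, and on all projective irreducible holomorphic symplectic manifolds in a given deformation class. Neither a finiteness condition nor a conformal vector is needed. As a consequence, chiral homology gives flat sheaves over families of these varieties. The proof combines a weight estimate on stacks of formal multidiscs with a formality theorem for twistor families.
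\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vertex algebra is a local object, and much of its importance comes from the global invariants it produces. On a projective curve these are the spaces of conformal blocks or, more fully, the \emph{chiral homology} of Beilinson and Drinfeld \cite{BD}. Their variation with the curve gives vector bundles on moduli spaces \cite{TUY}. In genus one it is governed by the Eisenstein series in Zhu's work on modular invariance \cite{Zh}.

Francis and Gaitsgory \cite{FG} defined factorisation algebras and chiral homology on varieties of any dimension. Cliff \cite{C1,C2} then proposed that the role of vertex algebras in dimension $n$ should be played by \emph{universal} factorisation algebras, which live on all smooth $n$-dimensional varieties at once. She singled out the \emph{convergent} universal objects, which depend only on formal neighbourhoods. She identified convergent universal $\CD$-modules with representations of the automorphism group of the formal disc, and suggested passing next to Ran versions of her stacks of germs.

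One wants to know what these higher-dimensional vertex algebras produce globally. Griffin \cite{Gr}, for instance, takes moduli of higher-dimensional varieties as the motivating application, and hopes for an analogue of modular invariance. The computations known to us concern special algebras, such as commutative algebras and chiral envelopes \cite{FG,HK}; see also \cite{Ya} for the Dolbeault cohomology of configuration spaces of tori. In general one meets integrals over configuration spaces, of the kind studied in \cite{GWW,WY}. On an elliptic curve such integrals are almost holomorphic modular forms \cite{Li}. This suggests that chiral homology on abelian varieties and K3 surfaces should depend on their moduli through automorphic forms.

We prove that it does not depend on their moduli at all, and we prove this for every convergent universal factorisation algebra simultaneously. A convergent algebra can be evaluated on non-algebraic families, and in particular on twistor families, whose base is compact. Over such a base, the transcendental part of the chiral differential maps vector bundles of larger slope to vector bundles of smaller slope. It therefore vanishes.

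The idea of deducing formality from twistor lines is due to Kaledin and Lehn \cite{KL}, who treated Ext-algebras of certain sheaves on a K3 surface. It rests on work of Verbitsky \cite{V2}, who also showed that the category of coherent sheaves on a generic (hence non-projective) K3 surface or even-dimensional torus is independent of the complex structure. Our use of slopes follows Simpson's mixed twistor structures \cite{Si}, and our pure complexes generate a weight structure in the sense of Bondarko \cite{Bo}. The closest topological results are those of Campos--Willwacher \cite{CW} and Idrissi \cite{Id} on the real homotopy invariance of configuration spaces.

\subsection{The main objects}
There are three. The first is the stack $\CM_I$ of $n$-dimensional formal multidiscs with points marked by a finite set $I$. For one point this is the classifying stack of the automorphism group of the pointed formal disc, as in \cite{C1}. For curves the multi-point version appears in Nafcha's work \cite{Na}, where it is attributed to Lurie. Compatible families of complexes on the $\CM_I$ form a category $\CU$, and every convergent universal factorisation algebra has an underlying object of $\CU$. Its chiral homology $\int_X\CA$ depends only on this object.

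The second is a DG category $\CP$ of \emph{pure} complexes on the stacks $\CM_I$. These are tensor bundles supported on diagonals, each placed in the cohomological degree given by its weight. The essential property of $\CP$ is that it has no morphisms of positive degree.

The third is the \emph{cohomology module} $\HH_X$ of a compact complex manifold $X$. It is the $\CP$-module which records the cohomology of pure complexes on all powers of $X$.

\subsection{The structure of the paper}
In Section \ref{sec:stacks} we study the stacks $\CM_I$. In Section \ref{sec:homology} we define universal factorisation algebras and show that their chiral homology can be computed without the connection. In Section \ref{sec:pure} we introduce $\CP$ and prove that $\HH_X$ determines the functor $\int_X$. In Section \ref{sec:twistor} we show that $\HH_X$ is formal and constant in a twistor family. This gives the main theorem.

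\begin{mainthm}\label{thm:A}
Let $X$ and $X'$ be smooth projective varieties of dimension $n\ge2$. Suppose that both are abelian varieties, or that they are deformation equivalent irreducible holomorphic symplectic manifolds (for example, any two projective K3 surfaces). Then there is an isomorphism of complexes
\[
\int_X\CA\ \simeq\ \int_{X'}\CA,
\]
natural in the convergent universal factorisation algebra $\CA$. The same is true for products of such pairs.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $Y\to S$ be a smooth projective morphism, with $S$ reduced and of finite type. Suppose that the fibres are abelian varieties of dimension $n\ge2$ or irreducible holomorphic symplectic manifolds. For every convergent universal factorisation algebra $\CA$, the homology sheaves of $\int_{Y/S}\CA$ are flat over $S$ and commute with base change. In particular they are vector bundles whenever they are coherent.
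\end{mainthm}

Both theorems are proved for all objects of $\CU$. In Section \ref{sec:remembers} we ask what the functor $\int_X$ on $\CU$ does remember. For the varieties of Theorem \ref{thm:A}, it is determined by the cohomology of tensor bundles together with cup product, the Atiyah class and the Serre trace (Theorem \ref{thm:taut}). In contrast, it determines $X$ when $X$ is a curve or when $\pm K_X$ is ample (Theorem \ref{thm:torelli}). So the rigidity on $\CU$ fails for elliptic curves. We make no claim about non-convergent algebras.

\subsection{Conventions and notation}
We work over $\BC$ and fix a dimension $n\ge1$. Varieties and compact manifolds are connected. We use derived algebraic geometry as in \cite{GR}: test rings are connective commutative DG algebras, and all categories and functors are derived. So are completions \cite[\S7.3]{Lu}. Gradings are cohomological. A functor is \emph{continuous} if it preserves colimits. We write $V^*$ for a linear dual and $P^\vee$ for the dual of a perfect complex. The category of non-empty finite sets and surjections is $\fSet$.

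Suppose that the base changes of a morphism to affine schemes are quasi-compact quasi-separated schemes. Then its direct image is continuous and satisfies base change and the projection formula \cite[Vol.~I, Ch.~3]{GR}. We use this without comment.

As in \cite{C1}, $G$ is the group of automorphisms of the formal $n$-disc, and $K=GL_n\ltimes K_u$ is the affine group scheme of automorphisms fixing the origin.

\section{Stacks of formal multidiscs}\label{sec:stacks}

We define the stacks $\CM_I$ in \ref{ss:multidiscs}, and reduce their cohomology to that of $K$ in \ref{ss:local}. In \ref{ss:analytic} we explain how to evaluate perfect complexes on them in complex-analytic families.

\subsection{Multidiscs, diagonals and strata}\label{ss:multidiscs}
Let $Y\to S$ be smooth and separated, with sections $x=(x_i)_{i\in I}$. We write $\widehat Y_x$ for the formal completion, that is, the subfunctor of maps landing set-theoretically in the union of the sections.

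\begin{defn}
An \emph{$I$-pointed multidisc} over $S$ is a Zariski sheaf over $S$, with sections indexed by $I$, which locally on $S$ is isomorphic to $(\Ah_x,x)$ for some $x\in\BA^n(S)^I$. We let $\CM_I$ be the stack of $I$-pointed multidiscs.
\end{defn}

Let $X$ be smooth and projective of relative dimension $n$ over a noetherian $\BC$-algebra, and let $X^I$ be its fibre power. Near a point of $X^I$ we can choose a map from an open subset of $X$ to $\BA^n$ which is \'etale at the marked points and separates those which are distinct. After shrinking, this map is finite, unramified and radicial on the union of the graphs. So it embeds that union and identifies the formal completions. We obtain classifying maps
\[
g\colon X^I\to\CM_I.
\]

For one point we have $\CM_{\pt}=BK$. Completing along a subset of the sections gives forgetful maps, and hence a map $\CM_I\to BK^I\to BGL_n^I$.

\begin{defn}
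A \emph{tensor bundle} on $\CM_I$ is the pullback of a finite-dimensional representation of $GL_n^I$. A representation has \emph{weight} $w$ if a scalar $\lambda$, embedded diagonally, acts by $\lambda^w$. The tangent space $T_i$ at $x_i$ has weight $1$.
\end{defn}

A surjection $\alpha\colon I\surj J$ gives a map $\Delta_\alpha\colon\CM_J\to\CM_I$. Its base change to $(\BA^n)^I$ or to $X^I$ is the usual diagonal. Thus $\Delta_\alpha$ is a quasi-smooth closed immersion, and $\Delta_{\alpha*}$ preserves perfect complexes. For $i,j\in I$, possibly equal, let $\CO_{ij}\in\Perf(\CM_I)$ be the structure sheaf of the derived locus $x_i=x_j$. It is pulled back from $\CM_{\{1,2\}}$. Let $\CI_{ij}$ be the fibre of $\CO\to\CO_{ij}$.

We recall a standard formula. Let $i$ be a closed immersion with $i_*\CO$ perfect, let $j$ be its open complement, and let $\CI$ be the fibre of $\CO\to i_*\CO$. Then
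\begin{equation}\label{eq:j}
j_*\CO\simeq\colim_m\,(\CI^{\otimes m})^\vee .
\end{equation}
Indeed, the transition maps are invertible on the complement and become null after tensoring with $(i_*\CO)^\vee$. It follows that the complexes supported on the image of $i$ are generated under colimits by the image of $i_*$.

For a partition $\pi$ of $I$, let $U_\pi\subset\CM_I$ be the open substack on which sections in different blocks are disjoint. Let $Z_\pi\subset U_\pi$ be the closed substack on which sections in the same block agree. Then
\[
U_\pi\simeq\prod_{b\in\pi}\CM_b,\qquad Z_\pi\simeq BK^\pi .
\]
Tensor together the local cohomology triangles of the loci $x_i=x_j$. This gives every $\CF\in\QCoh(\CM_I)$ a finite \emph{Cousin filtration}, whose graded pieces are the direct images of the complexes $\Gamma_{Z_\pi}(\CF|_{U_\pi})$.

\subsection{Local cohomology along a stratum}\label{ss:local}
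Fix $\pi$, and choose a base element in each block. Completing at the base points gives a retraction $r\colon U_\pi\to BK^\pi$ of the inclusion $i\colon Z_\pi\to U_\pi$. Let $N$ be the vector space of configurations in $(\BA^n)^I$ whose base points are at the origin. It has dimension $c=n(|I|-|\pi|)$ and weight $1$. Taking one multidisc for each block gives a Zariski-locally surjective map $a\colon N\to U_\pi$, with $a^{-1}(Z_\pi)=\{0\}$.

\begin{lemma}\label{lem:excision}
Let $\CG\in\QCoh(U_\pi)$ be supported on $Z_\pi$. The complex of $GL_n^\pi$-modules underlying $r_*\CG$ is $\Gamma(N,a^*\CG)$. In particular, $r_*$ is continuous on complexes supported on $Z_\pi$.
\end{lemma}

\begin{proof}
Call $x\in N(R)$ \emph{complete} if $R$ is complete along the ideal $(x)$ generated by the coordinates of $x$. We claim that for such $x$, the space of pairs consisting of $y\in N(R)$ and an isomorphism $a(x)\simeq a(y)$ is identified by $r$ with $K^\pi(R)$. We may assume that there is one block.

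Let $\mathfrak a\subset\CO(N)[t]$ be the product of the ideals of the universal sections, where $t=(t_1,\dots,t_n)$. The functions on $\Ah_x$ form the completion of $R[t]$ along $\mathfrak a$, which is
\[
\lim_m\ R\otimes_{\CO(N)}\CO(N)[t]/\mathfrak a^m .
\]
Each term is a perfect $R$-module, because $\CO(N)$ is regular. So the limit is also complete along $(x)$, and it is the completion of $R[t]$ along $\mathfrak a+(x)$. This ideal has the same radical as $(t,x)$. The same reasoning applies to the zero section alone. Hence restriction identifies the functions on $\Ah_x$ with $R[\![t]\!]$.

A pair as above is a map $f\colon\Ah_x\to\BA^n$ with $f(0)=0$ which is an isomorphism onto $\Ah_{f(x)}$. Its linear term must be invertible, so $f\in K(R)$. Conversely, let $f\in K(R)$ and put $y=f(x)$. Then $(y)\subset(x)$, so $y$ is complete. Therefore $f$ and $f^{-1}$ define maps on $\Ah_x$ and $\Ah_y$ respectively. They are mutually inverse, since this can be checked on power series. This proves the claim.

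Let $Y_\bullet$ be the \v Cech nerve of $a$. By the claim, $Y_p\to N\times(K^\pi)^p$ is an equivalence over complete points of $N$. For any prestack $Y$ over $N$ we have
\[
\Gamma(Y,a^*\CG)=\lim_{\Spec R\to Y}R\otimes_{\CO(N)}a^*\CG .
\]
Completion along $(x)$ is a localisation functor on the indexing category. It does not change the terms, because $a^*\CG$ is supported at the origin. So the limit can be taken over complete points only, and
\[
\Gamma(Y_p,\CG)\simeq\Gamma(N,a^*\CG)\otimes\CO(K^\pi)^{\otimes p}.
\]
The same holds for each of the $p+1$ projections to $N$. The termwise direct images along $Y_\bullet\to(K^\pi)^\bullet$ therefore form a cartesian system, and so compute $r_*\CG$. The resulting isomorphism is the base change map for $N/GL_n^\pi\to U_\pi$ over $BGL_n^\pi\to BK^\pi$, so it is equivariant.
\end{proof}

\begin{corollary}\label{cor:cousin}
For $\CF\in\QCoh(\CM_I)$, the complex $\Gamma(\CM_I,\CF)$ has a finite filtration with graded pieces $\Gamma(BK^\pi,V_\pi(\CF))$, where $V_\pi(\CF)$ has underlying complex $\Gamma_{\{0\}}(N,a^*\CF)$. The functor $\Gamma(\CM_I,-)$ commutes with filtered colimits of perfect complexes whose Tor-amplitudes are uniformly bounded below.
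\end{corollary}

\begin{proof}
Put $V_\pi(\CF)=r_*\Gamma_{Z_\pi}(\CF|_{U_\pi})$. This functor is continuous, and it takes a system as in the statement to a system uniformly bounded below. The functor $\Gamma(BK^\pi,-)$ is computed by the cobar complex, so it commutes with the colimit of such a system.
\end{proof}

\subsection{Analytic families}\label{ss:analytic}

\begin{lemma}\label{lem:analytic}
Let $p\colon\CX\to B$ be a proper submersion of complex manifolds, of relative dimension $n$, with fibre powers $\CX^I$. There are exact $\BC$-linear symmetric monoidal functors $g^*\colon\Perf(\CM_I)\to\Perf(\CX^I)$, coherently compatible with the $\Delta_\alpha^*$ and with restriction to fibres. They commute with the $\Delta_{\alpha*}$ and take tensor bundles to the corresponding bundles built from $T_{\CX/B}$. On a projective fibre they are the analytifications of the algebraic pullbacks.
\end{lemma}

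\begin{proof}
Every finite subset of a fibre has a neighbourhood $O\subset\CX$ with a map $t\colon O\to\BC^n$ such that $(p,t)$ is an open embedding. Call an open set $W\subset\CX^I$ \emph{small} if it is Stein and lies in the fibre power of some such $O$. The small sets cover $\CX^I$ and are closed under finite intersections.

For small $W$, let $D_W$ be the union of the spectra of the rings of functions on the infinitesimal neighbourhoods of the graphs in $W\times_B\CX$. The chart gives a submersion $x\colon W\to\BC^{nI}$. By Cartan's Theorem B, $\CO(W)$ is flat over the polynomial ring $\CO(\BA^{nI})$, and the rings defining $D_W$ are obtained by base change from their algebraic counterparts. Over the polynomial ring, the formal completion is the union of the classical infinitesimal neighbourhoods \cite[\S6.8]{GR2}. So $D_W\simeq\Ah_x$, and we have a point of $\CM_I(\CO(W))$.

The definition of $D_W$ does not involve the chart. It is strictly functorial for inclusions, diagonals and restriction to fibres. A perfect complex on $\CM_I$ thus gives compatible perfect complexes on all small $W$, and these glue. The remaining assertions are checked in a chart, where $\Delta_{\alpha*}\CO$ is a Koszul complex.
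\end{proof}

\section{Universal factorisation algebras and their homology}\label{sec:homology}

In \ref{ss:universal} we give the Ran version of the convergent objects of \cite{C1}. In \ref{ss:forget} we show that chiral homology depends only on the underlying $\CO$-module.

\subsection{Convergent universal objects}\label{ss:universal}
Define $\CM_I^\nabla$ in the same way as $\CM_I$, but with the sections given only over the reduced part of the base. Then $\CM^\nabla_\pt=BG$. There is a map $\CM_I\to\CM_I^\nabla$, and its composite with $g$ factors through the relative de Rham prestack of $X^I$. Put
\[
\CU=\lim_{I\in\fSet}\QCoh(\CM_I),\qquad
\CU^\nabla=\lim_{I\in\fSet}\QCoh(\CM_I^\nabla),
\]
with transition functors $\Delta_\alpha^*$. These are the categories of convergent universal $\CO$-modules and $\CD$-modules on the Ran space.

\begin{defn}
A \emph{convergent universal factorisation algebra} of dimension $n$ is an object $\CA=(\CA_I)$ of $\CU^\nabla$, together with isomorphisms
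\[
\CA_{I\sqcup J}|_{\CM_I^\nabla\times\CM_J^\nabla}\simeq\CA_I\boxtimes\CA_J
\]
which are coherently associative, commutative and compatible with diagonals.
\end{defn}

Pulling back gives a factorisation algebra on every $X$, in the sense of \cite{FG}. Its \emph{chiral homology} is the de Rham homology of the underlying $\CD$-module on $\Ran X$. A unit, if there is one, does not enter this definition.

\begin{eg}
Any construction which uses only formal neighbourhoods of finite sets gives a convergent algebra. Examples are functions on jets of natural bundles, and chiral envelopes of natural Lie algebras such as vector fields or currents. For $n=1$ this is the framework of \cite{Na}, which contains vertex operator algebras.
\end{eg}

\subsection{Forgetting the connection}\label{ss:forget}
Let $X$ be smooth and projective over a noetherian $\BC$-algebra $R$, and let $\omega_{X^I}$ be the relative dualising complex. For $\CA\in\CU$ we define
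\begin{equation}\label{eq:int}
\int_X\CA=\colim_{I\in\fSet^\op}\Gamma(X^I,g^*\CA_I\otimes\omega_{X^I}).
\end{equation}
The transition maps come from the traces $\Delta_{\alpha*}\omega_{X^J}\to\omega_{X^I}$. This complex commutes with base change in $R$. Over a non-affine base we obtain a complex of sheaves, written $\int_{Y/S}\CA$.

The next statement is in the spirit of \cite[4.3.3]{BD} and \cite{Ro}, and may be known to experts.

\begin{prop}\label{prop:forget}
If $\CA$ comes from $\CU^\nabla$, then \eqref{eq:int} is naturally isomorphic to the chiral homology of $\CA$ on $X$.
\end{prop}

\begin{proof}
There is a natural map from coherent to de Rham homology, compatible with base change. So we may assume that $R$ is an algebraically closed field.

Let $\CB=(\CB_I)$ be the right $\CD$-module on $\Ran X$ defined by $\CA$. Let $\CB_I'$ be the $\CD$-module induced from the $\CO$-module underlying $\CB_I$. With $\iota_I\colon X^I\to\Ran X$ the natural map, consider
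\[
\CB'=\colim_I\iota_{I*}\CB_I'\longrightarrow\colim_I\iota_{I*}\CB_I=\CB .
\]
The de Rham homology of $\CB'$ is \eqref{eq:int}. It suffices to show that this map is an isomorphism on $!$-fibres at geometric points. Extending scalars, we take such a point to be a finite set $\Sigma\subset X(R)$.

By base change, the fibre of $\iota_{I*}\CB_I'$ is a sum over the surjections $I\surj\Sigma$. Each summand is $\CB_\Sigma\otimes\delta^{\otimes I}$, where $\CB_\Sigma$ is the fibre of $\CB$ and $\delta$ is the coalgebra of distributions on the formal disc. Hence
\[
\CB'_\Sigma\simeq\CB_\Sigma\otimes\Bigl(\colim_{I\in\fSet^\op}\delta^{\otimes I}\Bigr)^{\otimes\Sigma}.
\]
The diagram $I\mapsto\delta^{\otimes I}$ is graded by order. Shift its part of order $d$ by $2d$. It then becomes the diagram of chains on the powers of the formal space $Y=(\BC\BP^\infty)^n$. The homotopy colimit of the $Y^I$ has the homology of a point, by the contractibility theorem for Ran spaces of connected spaces (\cite[3.4.1, 4.3.3]{BD}, \cite{Ga}). So $\CB'_\Sigma\simeq\CB_\Sigma$.
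\end{proof}

From now on we work with arbitrary objects of $\CU$.

\section{Pure complexes}\label{sec:pure}

We prove a weight estimate in \ref{ss:vanishing}, and use it in \ref{ss:module} to define $\CP$ and $\HH_X$. In \ref{ss:recover} we recover chiral homology from $\HH_X$.

\subsection{A vanishing theorem}\label{ss:vanishing}

\begin{prop}\label{prop:vanishing}
If $E$ is a tensor bundle of weight $w$ on $\CM_I$, then $H^j(\CM_I,E)=0$ for $j>-w$.
\end{prop}

\begin{proof}
We use Corollary \ref{cor:cousin}. We have $V_\pi(E)=V[-c]$, where $V\simeq E\otimes\Sym(N)\otimes\det N$ as a $GL_n^\pi$-module. All weights of $V$ are at least $w+c$.

Let $\mathfrak n$ be the augmentation ideal of $\CO(K_u^\pi)$. It is generated by the Taylor coefficients of orders $d\ge2$, which have weight $d-1$. So all weights of $\mathfrak n$ are at least $1$. The groups $H^p(K^\pi,V)$ are computed by the normalised cochains
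\begin{equation}\label{eq:cochains}
(\mathfrak n^{\otimes p}\otimes V)^{GL_n^\pi}.
\end{equation}
An invariant vector has weight zero, so these vanish when $p+c>-w$.
\end{proof}

\begin{defn}
A complex on $\CM_I$ is \emph{pure} if it is a finite direct sum of complexes $\Delta_{\alpha*}E[-w]$, where $\alpha\colon I\surj J$ and $E$ is a tensor bundle of weight $w$ on $\CM_J$. We let $\CC_I\subset\Perf(\CM_I)$ be the thick subcategory generated by the pure complexes.
\end{defn}

\begin{lemma}\label{lem:pure}
Pure complexes are closed under $\Delta_{\alpha*}$, $\Delta_\alpha^*$, tensor products and duals. If $P$ and $P'$ are pure, then $\Hom(P,P')$ has no cohomology in positive degrees.
\end{lemma}

\begin{proof}
Closure under $\Delta_{\alpha*}$ is clear. The complex $\CO_{ii}$ is pulled back from $BK$. There, by the Koszul resolution, its cohomology in degree $-j$ is $\Lambda^jT^*$. The group $K_u$ acts trivially on this, since it has a single weight. Each $\Lambda^jT^*[j]$ is pure, so Proposition \ref{prop:vanishing} for $BK$ shows that the Postnikov tower splits. Thus $\CO_{ii}\simeq\bigoplus_j\Lambda^jT_i^*[j]$.

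Now consider the complexes
\[
E[-w]\otimes\bigotimes_{\{i,j\}\in\mathsf G}\CO_{ij},
\]
where $E$ is a tensor bundle of weight $w$ and $\mathsf G$ is a graph on $I$, with loops and multiple edges allowed. Every $\Delta_{\alpha*}E[-w]$ has this form, with $\mathsf G$ a forest. Conversely, every such complex is pure. Indeed, the edges of a spanning forest contribute $\Delta_{\alpha*}\CO$, and the other edges become loops after applying $\Delta_\alpha^*$.

These complexes are closed under tensor products and under $\Delta_\alpha^*$. They are closed under duals because Grothendieck duality gives $\CO_{ij}^\vee\simeq\CO_{ij}\otimes\det T_i[-n]$. Finally, $\Hom(P,P')=\Gamma(\CM_I,P^\vee\otimes P')$ is a sum of complexes $\Gamma(\CM_J,E[-w])$, and Proposition \ref{prop:vanishing} applies.
\end{proof}

\subsection{The cohomology module of a manifold}\label{ss:module}
Consider the category of families $M_I\in\Ind(\CC_I)$ with coherent, not necessarily invertible, maps $\Delta_\alpha^*M_I\to M_J$. Evaluation at $I$ is continuous. Its left adjoint takes $P$ to the family $J\mapsto\bigoplus_{\alpha\colon I\surj J}\Delta_\alpha^*P$. The images of the pure complexes are compact generators. We let $\CP$ be the DG category which they span. Its objects are pairs $(I,P)$ with $P$ pure, and
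\[
\Hom_\CP\bigl((J,P),(I,P')\bigr)=\bigoplus_{\alpha\colon I\surj J}\Hom(P,\Delta_\alpha^*P').
\]
A right $\CP$-module, with values in any cocomplete DG category, is therefore the same as a family of exact linear functors $M_I$ on $\CC_I^\op$ with coherent maps $M_I\to M_J\circ\Delta_\alpha^*$.

By Lemma \ref{lem:pure}, $\CP$ has no morphisms of positive degree. Consequently \emph{the truncations of a $\CP$-module are again $\CP$-modules}, and its cohomology objects are modules over the additive category $H^0\CP$.

\begin{defn}
Let $X$ be a compact complex manifold of dimension $n$. Its \emph{cohomology module} is the right $\CP$-module
\[
\HH_X(I,P)=\Gamma(X^I,g^*P^\vee),
\]
with structure maps given by restriction to diagonals.
\end{defn}

For an analytic family $\CX\to B$, direct image gives a module $\HH_{\CX/B}$ with values in complexes of $\CO_B$-modules. For $X$ smooth and projective over $R$, we obtain in the same way a module $\HH_X$ with values in perfect $R$-modules. These constructions commute with restriction to fibres. By GAGA, the algebraic and analytic definitions agree when $R=\BC$.

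\subsection{Recovering chiral homology}\label{ss:recover}
Write $|\cdot|\colon\Ind(\CC_I)\to\QCoh(\CM_I)$ for the continuous extension of the inclusion. The following projection formula lets us treat arbitrary unbounded complexes.

\begin{lemma}\label{lem:projection}
Let $Y$ be a quasi-compact quasi-separated scheme with a map $g\colon Y\to\CM_I$, and let $\CE\in\QCoh(Y)$. Let $\Theta\in\Ind(\CC_I)$ represent the functor $P\mapsto\Hom(g^*P,\CE)$. For every $\CF\in\QCoh(\CM_I)$, the tautological map $g^*|\Theta|\to\CE$ induces an isomorphism
\[
\Gamma(\CM_I,\CF\otimes|\Theta|)\xrightarrow{\ \sim\ }\Gamma(Y,g^*\CF\otimes\CE).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $\CF=s_*\BC$, where $s\colon\pt\to Z_\pi\to\CM_I$ is the point of a stratum. Let $\alpha\colon I\surj J$ have the blocks of $\pi$ as its fibres. Let $j$ be the inclusion of the locus of distinct sections in $\CM_J$. Then
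\[
s_*\BC\simeq\Delta_{\alpha*}\bigl(\CO(K^J)\otimes j_*\CO\bigr),
\]
where $\CO(K^J)$ denotes the pullback of the regular representation. This representation is a union of finite-dimensional ones, each an iterated extension of tensor bundles. By \eqref{eq:j}, $j_*\CO$ is a colimit of tensor products of the complexes $\CI_{kl}^\vee$, which have Tor-amplitude in degrees $\ge0$. So $s_*\BC$ is a filtered colimit of objects $F_\lambda\in\CC_I$ whose Tor-amplitudes are uniformly bounded below.

For $\Theta'\in\Ind(\CC_I)$, consider the natural map
\[
\colim_\lambda\Hom(F_\lambda^\vee,\Theta')\longrightarrow\Gamma(\CM_I,s_*\BC\otimes|\Theta'|)=s^*|\Theta'| .
\]
Both sides are continuous in $\Theta'$, and the map is an isomorphism for $\Theta'\in\CC_I$ by Corollary \ref{cor:cousin}. So it is always an isomorphism. For $\Theta'=\Theta$, the left side is
\[
\colim_\lambda\Gamma(Y,g^*F_\lambda\otimes\CE)=\Gamma(Y,g^*s_*\BC\otimes\CE).
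\]
This proves the lemma for $\CF=s_*\BC$.

\emph{Step 2.} By the Cousin filtration, we may assume that $\CF$ is the direct image of a complex $\CG$ on $U_\pi$ supported on $Z_\pi$. Restrict $g$ to $g^{-1}(U_\pi)$. The map in the lemma is obtained by applying $\Gamma(BK^\pi,-)$ to
\[
\theta_\CG\colon r_*(\CG\otimes|\Theta|)\longrightarrow(rg)_*(g^*\CG\otimes\CE).
\]
We show that $\theta_\CG$ is an isomorphism. Its source is continuous in $\CG$ by Lemma \ref{lem:excision}. Its target is continuous because the fibre of $rg$ is a $K^\pi$-torsor over a quasi-compact quasi-separated scheme.

So we may take $\CG=i_*\CB$ with $\CB\in\QCoh(BK^\pi)$. By the projection formula, $\theta_{i_*\CB}=\CB\otimes\theta_{i_*\CO}$. The map of complexes underlying $\theta_{i_*\CO}$ is obtained by tensoring with the regular representation and taking global sections. This is the map of Step 1, so it is an isomorphism.
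\end{proof}

\begin{thm}\label{thm:recover}
Let $X$ and $X'$ be smooth and projective of relative dimension $n$ over a noetherian $\BC$-algebra $R$. An $R$-linear isomorphism $\HH_X\simeq\HH_{X'}$ induces an isomorphism $\int_X\simeq\int_{X'}$ of functors from $\CU$ to complexes of $R$-modules.
\end{thm}

\begin{proof}
Let $M$ be a right $\CP$-module with values in perfect $R$-modules. Define an object $\Theta_I\in\Ind(\CC_I)$, with an action of $R$, by
\[
\Hom(P,\Theta_I)=\Hom_R(M_I(P^\vee),R).
\]
The structure maps of $M$ dualise to coherent maps $\Delta_{\alpha*}\Theta_J\to\Theta_I$. Since $\Delta_{\alpha*}$ is continuous and takes $\CC_J$ into $\CC_I$, it commutes with $|\cdot|$. Using the projection formula for $\Delta_\alpha$, we can therefore form
\[
\int_M\CA=\colim_{I\in\fSet^\op}\Gamma(\CM_I,\CA_I\otimes|\Theta_I|),
\]
functorially in $M$ and $\CA$.

For $M=\HH_X$, Grothendieck duality says that $\Theta_I$ represents $P\mapsto\Hom(g^*P,\omega_{X^I})$, and that the maps $\Delta_{\alpha*}\Theta_J\to\Theta_I$ are induced by the traces. So the maps of Lemma \ref{lem:projection} form an isomorphism of diagrams on $\fSet^\op$. Hence $\int_{\HH_X}\simeq\int_X$.
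\end{proof}

\section{Twistor families}\label{sec:twistor}

In \ref{ss:examples} we isolate the property of twistor families that we need. We prove formality in \ref{ss:formality}, and deduce Theorems \ref{thm:A} and \ref{thm:B} in \ref{ss:proofs}.

\subsection{Definition and examples}\label{ss:examples}
Let $B$ be a compact K\"ahler manifold. We say that a holomorphic vector bundle on $B$ is \emph{Einstein with constant $m$} if it has a Hermitian metric whose mean curvature is $m\cdot\mathrm{id}$. Constants add under tensor products.

We use the Bochner-type vanishing theorem \cite[Ch.~III, Theorem 1.9]{Ko} in the following form. A holomorphic map from a bundle with constant $m$ to a bundle with constant $m'$ is zero if $m>m'$, and is parallel if $m=m'$. In the second case its kernel and cokernel are again Einstein with constant $m$.

\begin{defn}
A proper submersion $p\colon\CX\to B$ of relative dimension $n$ is a \emph{twistor family} if, for every tensor bundle $E$ of weight $w$ and every $q$, the sheaf $R^qp_*g^*E$ is locally free and Einstein with constant $q+w$. Two manifolds are \emph{twistor equivalent} if they are joined by a finite chain in which consecutive members are fibres of a common twistor family.
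\end{defn}

By the K\"unneth formula, the same condition then holds for tensor bundles on every fibre power $\CX^J$.

\begin{prop}\label{prop:equivalent}
The following are twistor equivalent:
\begin{enumerate}
\item any two deformation equivalent irreducible holomorphic symplectic manifolds;
\item any two complex tori of the same dimension $n\ge2$;
\item $X_1\times X_2$ and $X_1'\times X_2'$, if $X_i$ and $X_i'$ are twistor equivalent for $i=1,2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $p\colon\CX\to\BP^1$ be the twistor space of a compact hyperk\"ahler manifold $X$. For a hyperholomorphic bundle $V$ with twistor transform $\mathrm{Tw}(V)$, Verbitsky proves that $R^qp_*\mathrm{Tw}(V)$ is a direct sum of copies of $\CO(q)$ \cite[Proposition 6.3]{V2}. The tangent bundle of $X$ is hyperholomorphic, and $T_{\CX/\BP^1}\simeq\mathrm{Tw}(T_X)\otimes p^*\CO(1)$ \cite[\S3(F)]{HKLR}. So $R^qp_*g^*E$ is a sum of copies of $\CO(q+w)$, and $p$ is a twistor family for a suitably scaled Fubini--Study metric.

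Any two deformation equivalent irreducible holomorphic symplectic manifolds are joined by a finite chain of such families. This is another theorem of Verbitsky \cite[Theorem 3.1]{V1}; see also \cite{Hu}.

(2) Fix a lattice $\Lambda$ in an oriented real vector space $V$ of dimension $2n$, and a Euclidean metric on $V$. The positively oriented orthogonal complex structures form the Hermitian symmetric space $B=SO(2n)/U(n)$. It has positive dimension because $n\ge2$.

Let $\mathcal S\subset V_\BC\otimes\CO_B$ be the tautological isotropic subbundle, with quotient $Q\simeq\mathcal S^*$. The family of tori is $\CX=Q/\Lambda$. Its relative tangent bundle is $p^*Q$, and $R^1p_*\CO\simeq\mathcal S^*\simeq Q$. Hence
\[
R^qp_*g^*E\simeq\Lambda^qQ\otimes E(Q).
\]
The homogeneous bundle $Q$ is irreducible, so its invariant metric is Einstein. The constant is positive because $\det Q$ is ample. We scale the metric on $B$ to make it $1$. Thus $p$ is a twistor family.

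Consider the equivalence relation on positively oriented complex structures generated by being orthogonal for a common metric. It is invariant under $SL(V)$, which acts transitively. The stabiliser of the class of the standard structure contains $SO(2n)$ and $SL_n(\BC)$. These two groups generate $SL(V)$, since $\mathfrak{so}_{2n}$ is a maximal subalgebra of $\mathfrak{sl}_{2n}(\mathbb R)$ and does not contain $\mathfrak{sl}_n(\BC)$ for $n\ge2$. So there is only one class.

(3) By the K\"unneth formula, a product of twistor families is a twistor family over the product of the bases. We can therefore move one factor at a time.
\end{proof}

\subsection{Formality}\label{ss:formality}
Call a left $\CP$-module \emph{finite} if it is built from finitely many shifts of corepresentable modules by taking cones. Every left module is a filtered colimit of finite ones.

\begin{lemma}\label{lem:phantom}
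Let $L$ be a left $\CP$-module, and let $\kappa\colon M\to L^*$ be a map of right modules. If $\kappa\otimes_\CP L'$ is zero on cohomology for every finite $L'$, then $\kappa$ is null-homotopic.
\end{lemma}

\begin{proof}
Passing to a filtered colimit, we see that $\kappa\otimes_\CP L$ is zero on cohomology. Under $\Hom_\CP(M,L^*)=(M\otimes_\CP L)^*$, the map $\kappa$ corresponds to the composite $M\otimes_\CP L\to L^*\otimes_\CP L\to\BC$. This is a map of complexes of vector spaces which vanishes on cohomology, so it is null-homotopic.
\end{proof}

\begin{thm}\label{thm:formal}
Let $\CX\to B$ be a twistor family, with fibres $X_b$. There is an isomorphism of $\CP$-modules
\[
\HH_{X_b}\simeq\bigoplus_m H^m(\HH_{X_b})[-m].
\]
Moreover, the isomorphism class of $\HH_{X_b}$ is independent of $b$.
\end{thm}

\begin{proof}
Put $\CH=\HH_{\CX/B}$, and let $\CH^m$ be its $m$th cohomology module. For pure $P$, the dual $P^\vee$ is a sum of complexes $\Delta_{\alpha*}E[-w]$. Such a summand contributes $R^{m-w}p_*g^*E$ to $\CH^m(I,P)$. So \emph{every value of $\CH^m$ is Einstein with constant $m$}. In particular the values are locally free, and truncation of $\CH$ commutes with restriction to a point of $B$.

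Let $L$ be a finite left module, and put $F_m=(\tau_{\le m}\CH)\otimes_\CP L$. This is zero for $m\ll0$, and there are exact triangles
\begin{equation}\label{eq:triangle}
F_{m-1}\to F_m\to\CH^m[-m]\otimes_\CP L .
\end{equation}
The module $H^0\CP\otimes_\CP L$ is a bounded complex of finite sums of corepresentable $H^0\CP$-modules. Hence the third term of \eqref{eq:triangle} is represented by a bounded complex of Einstein bundles with constant $m$. Its differentials are parallel, so its cohomology sheaves are also Einstein with constant $m$.

Assume inductively that the cohomology sheaves of $F_{m-1}$ are iterated extensions of Einstein bundles with constants less than $m$. Then the connecting maps of \eqref{eq:triangle} vanish on cohomology sheaves. So the cohomology sheaves of $F_m$ are iterated extensions of Einstein bundles with constants at most $m$, which continues the induction. All these sheaves are locally free. It follows that the connecting maps also vanish on the cohomology of each fibre.

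Now fix $b$, put $M=\HH_{X_b}$, and consider the Postnikov invariant
\[
\kappa\colon H^m(M)[-m]\longrightarrow(\tau_{<m}M)[1].
\]
We have just shown that $\kappa\otimes_\CP L$ is zero on cohomology for every finite $L$. The target of $\kappa$ has finite-dimensional values, so it is the dual of a left module. By Lemma \ref{lem:phantom}, $\kappa$ is null-homotopic. We obtain maps $H^m(M)[-m]\to M$ inducing the identity on $H^m$, and their sum is an isomorphism.

Finally, choose an Einstein metric on every value of $\CH^m$. Each morphism of $H^0\CP$ acts by a holomorphic map, which is therefore parallel. Parallel transport along a path from $b$ to $b'$ is thus an isomorphism of modules $H^m(\HH_{X_b})\simeq H^m(\HH_{X_{b'}})$.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:equivalent}, $X$ and $X'$ are twistor equivalent. Applying Theorem \ref{thm:formal} along a chain gives $\HH_X\simeq\HH_{X'}$. The intermediate manifolds need not be algebraic, since only their cohomology modules are used. We conclude by Theorem \ref{thm:recover} and Proposition \ref{prop:forget}.
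\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $S$ is affine and connected. The closed fibres are twistor equivalent, so their cohomology modules are isomorphic. For a finite left module $L$, the perfect complex $\HH_Y\otimes_\CP L$ on $S$ therefore has fibre cohomology of constant dimension. Since $S$ is reduced, its cohomology sheaves are locally free.

Fix a closed point $s$. Let $(R,\mathfrak m)$ be the completed local ring at $s$, and put $M=\HH_{Y_R}$. Consider the connecting map
\[
\kappa\colon\HH_{Y_s}=M\otimes_R\BC\longrightarrow M\otimes_R\mathfrak m[1].
\]
By the previous paragraph, $\kappa\otimes_\CP L$ is zero on cohomology for every finite $L$. By Matlis duality, $\mathfrak m=D^*$ for an $R$-module $D$. So the target of $\kappa$ is the dual of the left module $\Hom_R(M,D)[-1]$.

Lemma \ref{lem:phantom} now gives a section $\HH_{Y_s}\to M$. By Nakayama's lemma, its $R$-linear extension $\HH_{Y_s}\otimes R\to M$ is an isomorphism. Applying Theorem \ref{thm:recover} to $Y_R$ and to the constant family, we get
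\[
\Bigl(\int_{Y/S}\CA\Bigr)\otimes_{\CO_S}R\ \simeq\ \Bigl(\int_{Y_s}\CA\Bigr)\otimes_\BC R .
\]
The homology sheaves thus become free over every completed local ring at a closed point, so they are flat. The homology of a complex with flat homology commutes with base change.
\end{proof}

\begin{rmk}
The isomorphism in Theorem \ref{thm:A} depends on choices, and the sheaves in Theorem \ref{thm:B} need not be trivial. Already for the free commutative algebra on the trivial bundle, they are built from Hodge bundles. Likewise the Eisenstein series and their higher analogues are not excluded from appearing as extension classes over the moduli space. The theorems say that no such class affects the chiral homology of an individual variety.
\end{rmk}

\section{What chiral homology remembers}\label{sec:remembers}

In \ref{ss:taut} we describe the formal module of Theorem \ref{thm:formal} in classical terms. In \ref{ss:torelli} we show that for many other varieties the functor $\int_X$ forgets nothing.

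\subsection{Tautological operations}\label{ss:taut}
Let $\mathsf R_X$ denote the functor $E\mapsto H^*(X,g^*E)$ on finite-dimensional representations of $GL_n$, together with the cup products, the Atiyah class in $H^1(X,T\otimes\Sym^2T^*)$, and the trace $H^n(X,\det T^*)\to\BC$. These are the data from which Kapranov \cite{Ka} builds the Rozansky--Witten invariants. For an abelian variety, $\mathsf R_X(E)\simeq E\otimes\Lambda^*\BC^n$ and the Atiyah class is zero.

The quadratic Taylor coefficient is a homomorphism on $K_u$. It defines a class on $BK$ which pulls back to the Atiyah class, up to normalisation. The duals of the maps $\CO\to\Delta_{\alpha*}\CO$ are universal Gysin maps. Take a product of Atiyah classes on some $\CM_J$, apply a map of tensor bundles, and then apply a Gysin map to $\CM_I$. We call linear combinations of the resulting classes \emph{tautological}. By the K\"unneth formula and Serre duality, their pullbacks to $X^I$ are determined by $\mathsf R_X$.

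\begin{lemma}\label{lem:taut}
If $E$ is a tensor bundle of weight $w$, then every class in $H^{-w}(\CM_I,E)$ is tautological.
\end{lemma}

\begin{proof}
The stratum $Z_\pi$ contributes the cochains \eqref{eq:cochains} with $p=-w-c$. To have total weight zero, such a cochain must have the lowest possible weight in each factor. So it lies in $(\mathfrak n_1^{\otimes p}\otimes E\otimes\det N)^{GL_n^\pi}$, where $\mathfrak n_1$ is spanned by the quadratic Taylor coefficients. Its class is therefore the leading term of a tautological class supported on the closure of $Z_\pi$. We subtract that class and proceed by induction along the Cousin filtration.
\end{proof}

\begin{thm}\label{thm:taut}
Let $X$ and $X'$ be projective fibres of two possibly different twistor families. If $\mathsf R_X\simeq\mathsf R_{X'}$, then $\int_X\simeq\int_{X'}$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:recover} and \ref{thm:formal}, it suffices to show that $\mathsf R_X$ determines the graded $H^0\CP$-module $H^*(\HH_X)$. Its values are determined by the K\"unneth formula.

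By adjunction, the action of any morphism of $H^0\CP$ is a sum of maps induced on cohomology by morphisms
\[
\phi\colon\Delta_{\alpha*}E[-w]\to\Delta_{\beta*}E'[-w']
\]
on some $\CM_I$. Here $\alpha\colon I\surj J$ and $\beta\colon I\surj J'$, and $w,w'$ are the weights of $E,E'$.

The identity of $H^*(X^J,E)$ is the correspondence given by the diagonal class on $X^J\times X^J$. This class comes from $\CM_{J\sqcup J}$. We may regard it as a class of degree zero on $\CM_{J\sqcup I}$, with coefficients in the pure complex
\[
\Bigl(E^\vee\otimes\bigotimes_{j\in J}\det T_j^*\Bigr)[w+n|J|]\ \boxtimes\ \Delta_{\alpha*}E[-w].
\]
Applying $\phi$ in the second group of variables gives a class on $\CM_{J\sqcup J'}$, which is tautological by Lemma \ref{lem:taut}. Its pullback to $X^J\times X^{J'}$ is the kernel of the map induced by $\phi$. So that map is determined by $\mathsf R_X$.
\end{proof}

\subsection{Curves and varieties with ample or anti-ample canonical bundle}\label{ss:torelli}
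The following theorem concerns the functor on all of $\CU$, which is the generality in which Theorem \ref{thm:A} was proved.

\begin{thm}\label{thm:torelli}
Let $X$ and $X'$ be smooth projective varieties of dimension $n$. Suppose that both have ample canonical bundle, or both have ample anticanonical bundle, or both are elliptic curves. If $\int_X\simeq\int_{X'}$ as functors on $\CU$, then $X\simeq X'$.
\end{thm}

\begin{proof}
By Grothendieck duality, $\Delta_\alpha^*$ has a left adjoint which commutes with base change. So $\CU$ is also the colimit of the categories $\QCoh(\CM_I)$ along these left adjoints. Let $\iota_I\colon\QCoh(\CM_I)\to\CU$ be the structure functors. Every $\CA\in\CU$ is $\colim_I\iota_I\CA_I$, and the terms of \eqref{eq:int} are compatible with the left adjoints. Hence
\[
\Bigl(\int_X\iota_IP^\vee\Bigr)^*\simeq\Gamma(X^I,g^*P)
\]
for perfect $P$. The hypothesis therefore gives isomorphisms $H^0(X^I,g^*P)\simeq H^0(X'^I,g^*P)$, compatible with permutations and with restriction to diagonals.

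In the first two cases, choose a power $\mathcal L$ of the canonical bundle which is very ample on both varieties, with section rings $A$ and $A'$ generated in degree one. We take $P=\boxtimes_i\mathcal L^{m_i}$. For elliptic curves, let $A$ and $A'$ be the section rings of $\CO(3e)$, where $e$ is the origin. We add an extra marked point $0$ and take $P=\bigotimes_i\CI_{0i}^{\otimes(-3m_i)}$. In all cases we obtain isomorphisms
\[
\phi\colon A_{m_1}\otimes\dots\otimes A_{m_k}\xrightarrow{\ \sim\ }A'_{m_1}\otimes\dots\otimes A'_{m_k}\qquad(m_i\ge1),
\]
which commute with permutations and with multiplication of factors.

Put $V=A_1$ and $V'=A_1'$; they have the same dimension $d$. The polynomial functions of degree $k$ on $\Hom(V,V')$ are the $S_k$-coinvariants of $V^{\otimes k}\otimes V'^{*\otimes k}$. So the maps $\phi\colon V^{\otimes k}\to V'^{\otimes k}$ define a linear functional $\ell$ on the polynomials without constant term.

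Let $\mathfrak b$ be the ideal expressing that a linear map $V\to V'$ takes the relations of $A$ to relations of $A'$. Write $\mu$ and $\mu'$ for the multiplication maps. Then $\mathfrak b$ is spanned by the elements
\[
(\rho\otimes v)\otimes(\lambda\mu'\otimes\lambda'),
\]
where $\rho\in\ker(\mu\colon V^{\otimes m}\to A_m)$, $\lambda\in A_m'^*$, and $v,\lambda'$ are arbitrary tensors. Since
\[
(\mu'\otimes1)\,\phi(\rho\otimes v)=\phi(\mu\rho\otimes v)=0,
\]
the functional $\ell$ vanishes on $\mathfrak b$.

On the other hand, $\phi$ commutes with $(S_d)^k$, so it maps the line $(\Lambda^dV)^{\otimes k}$ isomorphically to $(\Lambda^dV')^{\otimes k}$. This says that $\ell(\det^k)\ne0$ for every $k\ge1$. Thus no power of $\det$ lies in $\mathfrak b$. By the Nullstellensatz, some invertible linear map $V\to V'$ induces a surjection $A\to A'$. This gives a closed embedding $X'\hookrightarrow X$, which is an isomorphism because the dimensions agree.
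\end{proof}

\begin{thebibliography}{HKLR}

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.

\bibitem[Bo]{Bo} M.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes}, J. K-Theory 6 (2010).

\bibitem[CW]{CW} R.~Campos and T.~Willwacher, \emph{A model for configuration spaces of points}, Algebr. Geom. Topol. 23 (2023).

\bibitem[C1]{C1} E.~Cliff, \emph{Universal $\CD$-modules and stacks of \'etale germs of $n$-dimensional varieties}, arXiv:1410.8457.

\bibitem[C2]{C2} E.~Cliff, \emph{Universal factorization spaces and algebras}, arXiv:1608.08122.

\bibitem[FG]{FG} J.~Francis and D.~Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. 18 (2012).

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. 191 (2013).

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry}, Vols.~I and II, Math. Surveys Monogr. 221, 2017.

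\bibitem[GR2]{GR2} D.~Gaitsgory and N.~Rozenblyum, \emph{DG indschemes}, Contemp. Math. 610 (2014).

\bibitem[Gr]{Gr} C.~Griffin, \emph{Cohomological vertex algebras}, arXiv:2501.18720.

\bibitem[GWW]{GWW} Z.~Gui, M.~Wang and B.~Williams, \emph{Higher-dimensional chiral algebras in the Jouanolou model and free-field realization}, arXiv:2510.26608.

\bibitem[HK]{HK} B.~Hennion and M.~Kapranov, \emph{Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras}, arXiv:1811.05032.

\bibitem[HKLR]{HKLR} N.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987).

\bibitem[Hu]{Hu} D.~Huybrechts, \emph{A global Torelli theorem for hyperk\"ahler manifolds (after Verbitsky)}, arXiv:1106.5573.

\bibitem[Id]{Id} N.~Idrissi, \emph{The Lambrechts--Stanley model of configuration spaces}, Invent. Math. 216 (2019).

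\bibitem[KL]{KL} D.~Kaledin and M.~Lehn, \emph{Local structure of hyperk\"ahler singularities in O'Grady's examples}, arXiv:math/0405575.

\bibitem[Ka]{Ka} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999).

\bibitem[Ko]{Ko} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[Li]{Li} S.~Li, \emph{Feynman graph integrals and almost modular forms}, arXiv:1112.4015.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Spectral algebraic geometry}, book manuscript, 2018.

\bibitem[Na]{Na} E.~Nafcha, \emph{Nodal degeneration of chiral algebras I: Global structure and gluing formula}, arXiv:2603.30037.

\bibitem[Ro]{Ro} N.~Rozenblyum, \emph{Connections on moduli spaces and infinitesimal Hecke modifications}, arXiv:2108.07745.

\bibitem[Si]{Si} C.~Simpson, \emph{Mixed twistor structures}, arXiv:alg-geom/9705006.

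\bibitem[TUY]{TUY} A.~Tsuchiya, K.~Ueno and Y.~Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989).

\bibitem[V1]{V1} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996); arXiv:alg-geom/9511009.

\bibitem[V2]{V2} M.~Verbitsky, \emph{Coherent sheaves on general K3 surfaces and tori}, Pure Appl. Math. Q. 4 (2008); arXiv:math/0205210.

\bibitem[WY]{WY} M.~Wang and J.~Yan, \emph{Feynman graph integrals on K\"ahler manifolds}, arXiv:2507.09170.

\bibitem[Ya]{Ya} P.~Yang, \emph{On the Dolbeault cohomology of configuration spaces}, arXiv:2509.04756.

\bibitem[Zh]{Zh} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
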